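\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\bal}{\boldsymbol{\alpha}}
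\newcommand{\bbe}{\boldsymbol{\beta}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\rank}{rank}

\title{Realizing knot Floer complexes with the link surgery formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite CW complex with two filtrations and the mod $2$ homology of a sphere determines a chain complex over $\bF[W,Z]$. We prove that every such complex is locally equivalent to the knot Floer complex of a knot in a rational homology sphere. The ambient manifold can be taken to be an integer homology sphere precisely when the local class is symmetric. We also give an approximate realization theorem for knots in $S^3$. The proofs use the link surgery formula to build complexes to order.
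\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The surgery formulas of Ozsv\'ath--Szab\'o and Manolescu--Ozsv\'ath \cite{OSInt,MO} turn questions about Heegaard Floer homology into algebra. Zemke recast them as a theory of modules over a surgery algebra, and showed that they also compute the Floer complexes of knots in the surgered manifold \cite{ZemExact}. His Koszul duality for this algebra \cite{ZemKoszul} is designed to make such computations practical.

In this paper, we use the surgery formula in the opposite direction. We start with a chain complex and construct a knot. The question of which complexes come from knots is the \emph{geography problem} of Hedden and Watson \cite{HW}. For concordance, the relevant version asks which complexes occur up to local equivalence; see \cite[Section~11.1]{DHSTMore}. We solve this version, for knots in homology spheres, for every complex which is the cellular chain complex of a bifiltered space. We work over the full ring $\bF[W,Z]$, and the space may have any dimension.

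\subsection{Local equivalence}

Write $\bF=\Z/2$, $R=\bF[W,Z]$ and $U=WZ$. Complexes over $R$ carry a bigrading $(\gr_w,\gr_z)$, in which $W$, $Z$ and $\d$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$.

A finitely generated free complex $C$ is \emph{knot-like} if $H_*(C[U^{-1}])$ is free of rank one over $R[U^{-1}]$. It is \emph{normalized} if $\gr_w$ and $\gr_z$ both have maximum $0$ on the non-torsion homogeneous classes in $H_*(C)$. Every knot-like complex has a unique normalized grading shift.

A grading preserving chain map is \emph{local} if it becomes a quasi-isomorphism when $U$ is inverted. We write $C\le D$ if there is a local map $C\to D$. The two complexes are \emph{locally equivalent}, written $C\approx D$, if $C\le D\le C$. Let $\overline C$ be the result of exchanging $W$ with $Z$ and $\gr_w$ with $\gr_z$. We call $C$ \emph{symmetric} if $C\approx\overline C$.

A knot $K$ in a rational homology sphere $Y$ has a knot-like complex $\CFK(Y,K,\frs)$ for each $\frs\in\Spin^c(Y)$. We say that $(Y,K,\frs)$ \emph{realizes} $C$ if $\CFK(Y,K,\frs)$ is locally equivalent to a grading shift of $C$. For knots in integer homology spheres, the local class is symmetric and is an invariant of homology concordance \cite{Hom,ZemSum,DHSTHom}. The invariants $\tau$, $\varepsilon$, $\Upsilon$, $V_s$ and $\varphi_{i,j}$ all factor through it.

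\subsection{The realization theorem}

Let $X$ be a finite pointed CW complex. Suppose that each cell $\sigma$ has a \emph{weight} $m(\sigma)=W^{a(\sigma)}Z^{b(\sigma)}$, and that the cells whose weights divide any given monomial form a subcomplex. Let $\cC(X,*)$ be the free $R$-module on the cells other than the basepoint, with
\[
\d\sigma=\sum_\tau[\sigma:\tau]\,\frac{m(\sigma)}{m(\tau)}\,\tau,
\qquad
\gr(\sigma)=\big(\dim\sigma-2a(\sigma),\ \dim\sigma-2b(\sigma)\big).
\]
This complex is knot-like exactly when $\widetilde H_*(X;\bF)$ is one dimensional.

\begin{define}
A knot-like complex is \emph{cellular} if it is locally equivalent to a grading shift of some $\cC(X,*)$.
\end{define}

Nothing is assumed about the topology of the filtration levels of $X$. Our main result is the following:

\begin{thm}\label{thm:main}
Let $C$ be a normalized cellular knot-like complex.
\begin{enumerate}
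\item There is a knot in a $\Spin^c$ rational homology sphere which realizes $C$.
\item There is a knot in an integer homology sphere which realizes $C$ if and only if $C$ is symmetric. The homology sphere may be chosen to bound an integer homology ball.
\end{enumerate}
\end{thm}

Thus the image of the homology concordance group $\widehat{\cC}_\Z$ in the local equivalence group contains every symmetric cellular class. The symmetry is required only of the local class. It need not come from a symmetry of $X$.

Part (2) follows from part (1) and a result with no cellularity hypothesis:

\begin{thm}\label{thm:integral}
Let $C$ be a normalized knot-like complex which is realized by a knot in a $\Spin^c$ rational homology sphere. If $C$ is symmetric, then it is realized by a knot in an integer homology sphere.
\end{thm}

The original knot need not be null-homologous, and the $\Spin^c$ structure need not be self-conjugate.

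\subsection{Knots in $S^3$}

Call a complex $C$ \emph{$S^3$-like} if there are graded quasi-isomorphisms $C[W^{-1}]\simeq R[W^{-1}]$ and $C[Z^{-1}]\simeq R[Z^{-1}]$. Complexes of knots in $S^3$ have this property. For positive integers $k$ and $N$, consider the ideal
\[
M_{k,N}=(W^N,U^k,Z^N)\subseteq R.
\]
For $N$ large, the complex $M_{k,N}C$ is a copy $U^kC$ of $C$ with two long tails attached.

\begin{thm}\label{thm:S3}
Let $C$ be a symmetric, cellular, $S^3$-like complex. For every sufficiently large $k$ and every $N$, there are a knot $K\subseteq S^3$ and an integer $N'$ such that
\[
M_{k,N'}\,C\ \le\ \CFK(S^3,K)\ \le\ M_{k,N}\,C.
\]
\end{thm}

\begin{rem}
Theorem~\ref{thm:S3} falls short of exact realization in $S^3$, since it does not determine the ends of the tails. We also do not decide which non-cellular classes are realized in rational homology spheres.
\end{rem}

\subsection{Earlier work}

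Hedden and Watson \cite{HW} found restrictions on the homotopy types of knot Floer complexes. Dai, Hom, Stoffregen and Truong classified local classes over $R/(U)$ and over a related ring $\mathbb X$ \cite{DHSTMore,DHSTHom}. Popovi\'c \cite{Pop} determined which classes over $R/(U)$ lift algebraically to $R$. These results do not produce knots with a prescribed class. Particular families of classes in homology spheres were computed by Hom, Levine and Lidman \cite{HLL} and by Zhou \cite{Zhou}.

The closest universality result is due to Cheng, Li and Wang \cite{CLW}. They realize the chain complexes of a large family of simplicial complexes as summands of fully blocked grid complexes, and so obtain torsion in knot Floer homology. Their theorem concerns the specialization $W=Z=0$, which does not control the local class.

Weighted cell complexes appear in N\'emethi's lattice homology \cite{Nem}, which computes the complexes of plumbed links \cite{BLZ}. They also appear in the cellular resolutions of Bayer and Sturmfels \cite{BS}.

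\subsection{Outline of the construction}

In Section~\ref{sec:clasps}, we construct a clasp between two components of a link. It comes with a chain map whose matrix entries are highly divisible by the variables of those components. In Section~\ref{sec:rational}, we insert one clasp for each edge of a graph. A large surgery on the resulting link has the poset of independent sets of the graph as a summand of its complex. A suitable graph proves part (1) of Theorem~\ref{thm:main}.

In Section~\ref{sec:integral}, we isolate one conjugate pair of summands using a negative definite cobordism whose lattice has only four short characteristic covectors. This proves Theorem~\ref{thm:integral}. Section~\ref{sec:S3} proves Theorem~\ref{thm:S3}, and Section~\ref{sec:examples} contains examples.

\section{Background}

\subsection{Local maps}

Some of our complexes are not free or not finitely generated. A \emph{map} will therefore mean a grading preserving morphism in the derived category, and $\Hom$ denotes the group of these. Between finitely generated free complexes, these are the homotopy classes of chain maps. We write $D[a,b]$ for $D$ with its bigrading raised by $(a,b)$. A complex is \emph{supported} in a set of bigradings if its homology vanishes outside that set.

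\begin{lem}\label{lem:shift}
Let $C$ and $D$ be normalized knot-like complexes. There is a constant $c$ such that $D[a,b]\le C$ whenever $a,b\le 0$ are even and $\min(a,b)\le -c$.
\end{lem}

\begin{proof}
The ring $R[Z^{-1}]$ is a graded principal ideal domain. Hence $C[Z^{-1}]$ and $D[Z^{-1}]$ each split as the sum of $R[Z^{-1}]$ and a complex with torsion homology. Projection followed by inclusion is a local chain map $D[Z^{-1}]\to C[Z^{-1}]$. After multiplication by a power of $Z$, it carries $D$ into $C$. The same holds with $W$ in place of $Z$. We may then multiply by any further monomial.
\end{proof}

For a complex $D$, let $\Gamma D$ be the homotopy fiber of
\[
D[W^{-1}]\oplus D[Z^{-1}]\to D[U^{-1}].
\]
There are natural maps $D\to\Gamma D\to D[U^{-1}]$. If $D$ is $S^3$-like, then $\Gamma D\simeq\Gamma R$.

Call a complex $B$ \emph{rigid} if $\Hom(B,\Gamma R)\to\Hom(B,R[U^{-1}])$ is injective. For any finitely generated free $B$, the shift $B[-2k,-2k]$ is rigid for all large $k$. Indeed, the map in question is $H_*(\Gamma B^\vee)\to H_*(B^\vee[U^{-1}])$ in bigrading $(-2k,-2k)$, and the dual complex $B^\vee$ coincides with its three localizations when both gradings are very negative.

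\begin{lem}\label{lem:extend}
For each knot-like complex $C$ there is an $N$ with the following property. Let $\phi\colon\bigoplus_iB_i\to D$ be a map which is local on each summand, and suppose $B_i\le C$ for all $i$. Then $D\le C$ in each of the following cases:
\begin{enumerate}
\item $\Cone(\phi)$ is supported in the quadrant $\gr_w,\gr_z\le -N$.
\item $\Cone(\phi)$ is supported in the half-plane $\gr_w+\gr_z\le -N$, the complexes $C$ and $D$ are $S^3$-like, and each $B_i$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
Put $C'=C[U^{-1}]$ in case (1) and $C'=\Gamma C$ in case (2), and let $G=\Cone(C\to C')$. In case (1), $G\simeq C[U^{-1}]/C$ vanishes when both gradings are very negative. In case (2), $G$ is quasi-isomorphic to a shift of $C\otimes_R W^{-1}Z^{-1}\bF[W^{-1},Z^{-1}]$, so both of its gradings are bounded below.

Let $\Omega$ be the given quadrant or half-plane. The module $H_*(\Cone(\phi))$ has a free resolution of length two with all generators in $\Omega$. For $N$ large, $H_*(G)$ vanishes on $\Omega+(2,2)$. The universal coefficient spectral sequence then gives $\Hom(\Cone(\phi),G)=0$. Hence
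\[
\Hom(D,G)\to\prod_i\Hom(B_i,G)
\]
is injective.

There is a local map $\epsilon\colon D\to C'$, since $D[U^{-1}]\simeq C[U^{-1}]$, and since $\Gamma D\simeq\Gamma C$ in case (2). There is only one local map $B_i\to C'$. In case (1), this is because $\Hom(B_i,C[U^{-1}])=\bF$, and in case (2) we also use rigidity. So $\epsilon\circ\phi|_{B_i}$ factors through $C$. The composite $D\to C'\to G$ therefore vanishes on each $B_i$, and hence vanishes. It follows that $\epsilon$ lifts to a map $D\to C$, which is local.
\end{proof}

\subsection{Weighted complexes}

The construction in the introduction makes sense for pairs $(X,X')$, and for weights which are Laurent monomials in any set of variables. We write $\cC(X,X')$ for the resulting free complex, and $\cC(X)$ if $X'$ is empty. Let $X_\mu$ be the subcomplex of cells whose weights divide $\mu$. The part of $\cC(X)$ in monomial degree $\mu$ is the cellular chain complex of $X_\mu$. Thus a filtered map which is a homotopy equivalence on every $X_\mu$ induces a quasi-isomorphism.

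Let $\cP$ be a finite poset with weights such that $m(\pi')$ divides $m(\pi)$ whenever $\pi\le\pi'$. We write $\cC(\cP)$ for the complex of the order complex of $\cP$, in which a chain has the weight of its least element.

\subsection{Link Floer complexes}

Let $L$ be an oriented link in a rational homology sphere, with basepoints $w_i$ and $z_i$ on the $i$-th component. Its complex $\CFL(L)$ is finitely generated and free over $\bF[W_1,Z_1,W_2,Z_2,\dots]$. There is a Maslov grading for each choice of one basepoint on every component. There is also an Alexander grading $A_i$ for each component, with $A_i(Z_i)=1$ and $A_i(W_i)=-1$.

We use the following standard facts \cite{OSLinks,MO}. Inverting $Z_i$ or $W_i$ amounts to forgetting the basepoint $z_i$ or $w_i$. Connected sum along a component is tensor product over the variables of that component. The complex of an unlink is a free resolution of
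\begin{equation}\label{eq:S}
S=\bF[W_1,Z_1,W_2,Z_2,\dots]/(W_iZ_i-W_jZ_j).
\end{equation}
The complex of the torus knot $T_{2,2n+1}$ is a free resolution of $(W,Z)^n$. Reversing the orientation of the ambient manifold dualizes the complex of a knot.

The complex $\CFK(Y,K,\frs)$ is spanned by the generators whose $w$-$\Spin^c$ structure is $\frs$. Their $z$-$\Spin^c$ structure $\frs'$ differs from $\frs$ by the Poincar\'e dual of $K$. The complex is the shift of a normalized complex by $(d(Y,\frs),d(Y,\frs'))$. Conjugation gives
\begin{equation}\label{eq:conj}
\CFK(Y,K,\overline{\frs'})\simeq\overline{\CFK(Y,K,\frs)}.
\end{equation}

\subsection{The surgery formula}

Let $V$ be a cobordism between rational homology spheres $Y$ and $Y'$, formed by attaching 2-handles in the complement of a knot $K\subseteq Y$. Let $\kappa\in H^2(V)$ be dual to $K\times[0,1]$, with the sign for which $\frs'=\frs+\kappa|_Y$. For $\frt\in\Spin^c(V)$, set
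\[
\deg(\frt)=\frac{c_1(\frt)^2-2\chi(V)-3\sigma(V)}4,
\qquad
B_\frt=\CFK(Y,K,\frt|_Y)\big[\deg(\frt),\deg(\frt+\kappa)\big].
\]

We need the surgery formula for one component at a time, in the presence of other components. The following is the case of one surgered component of the sublink surgery formula and its grading formulas \cite[Corollary~9.2 and Section~10]{ZemExact}. See also \cite{OSInt,MO}.

\begin{thm}\label{thm:cone}
Let $L\cup J$ be a link in a rational homology sphere $Y$. Let $V\colon Y\to Y'$ be the trace of a longitudinal surgery on $J$, with $b_1(Y')=0$. Put $\bA=\CFL(Y,L\cup J)$ and $\bB=\bA[Z_J^{-1}]$. After completion,
\[
\CFL(Y',L)\simeq\Cone(v+h\colon\bA\to\bB)
\]
as graded complexes over the variables of $L$. Here $v$ is localization at $Z_J$, and $h$ is localization at $W_J$ followed by a homotopy equivalence $\bA[W_J^{-1}]\to\bB$.

When $L=K$ is a knot, the gradings are as follows. The subcomplex $\bB$ is equivalent to $\bigoplus_\frt B_\frt$, and $v$ and $h$ have degree $(-1,-1)$. Before the shifts by $\deg$, the map $v$ preserves the Maslov gradings defined using $w_J$, and $h$ takes those defined using $z_J$ to those defined using $w_J$.
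\end{thm}

We record the two usual special cases. First, fix a $\Spin^c$ structure on $Y$ and a value of $A_J$. For all sufficiently large framings, truncating the cone identifies the corresponding summand of $\bA$ with a $\Spin^c$ summand of $\CFL(Y',L)$, up to grading shift. Iterating this gives the following.

\begin{lem}\label{lem:large}
Let $L\subseteq S^3$ be a link with a distinguished component $K$. Fix the Alexander gradings $\mathbf s$ of all the other components. Then the $R$-complex $\CFL(L)_{\mathbf s}$ is quasi-isomorphic to a grading shift of some $\CFK(Y,K,\frs)$, where $Y$ is a surgery on $L\setminus K$ with positive definite linking matrix.
\end{lem}

Second, suppose $V$ is negative definite. Then the cone is finite dimensional in each bigrading, and no completion is needed. Each inclusion $B_\frt\to\CFK(Y',K,\frt|_{Y'})$ is local, because inverting $U$ turns each $\Spin^c$ summand of the cone into a zigzag of quasi-isomorphisms.

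\section{Clasps}\label{sec:clasps}

We begin with a two-component model. For a two-component link in $S^3$, put $\delta=\gr_{\mathbf w}-A_1-A_2$. Each of the four variables has $\delta=-1$. Write $\frm=(W_1,Z_1,W_2,Z_2)$.

\begin{lem}\label{lem:theta}
For every $n\ge1$, there are a two-bridge link $Q$ with linking number zero and a cycle $\theta\in\frm^{n-1}\CFL(Q)$ with the following properties. All gradings of $\theta$ are zero, and $\theta$ generates the homology after any one of the four variables is inverted.
\end{lem}

\begin{proof}
Put $q=2n+1$ and $p=q^2-1$, and consider the two-bridge link $b(p,q)$. These links were studied by Liu \cite{Liu}, and $n=1$ gives the Whitehead link. Up to sign, the signature of $b(p,q)$ is the sum of $(-1)^{\lfloor iq/p\rfloor}$ over $0<i<p$, and the linking number is the same sum over odd $i$. In this range $\lfloor iq/p\rfloor=\lfloor i/q\rfloor$, so the two sums are $2n-1$ and $0$. The link Floer homology of a two-component alternating link lies in $\delta=(\sigma-1)/2$ \cite{OSLinks}. Taking $Q$ to be $b(p,q)$ or its mirror, we obtain a free model $H$ of $\CFL(Q)$ whose generators all have $\delta=n-1$.

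Let $\cU$ be the complement of the origin in $\operatorname{Spec}\bF[W_1,Z_1,W_2,Z_2]$. The components of $Q$ are unknots with linking number zero. After inverting any one variable, the homology of $H$ is therefore the localization of the ring $S$ in \eqref{eq:S}, generated in grading zero. These local generators agree on overlaps, since there is only one non-zero class in that grading. So the homology sheaf of $H$ on $\cU$ is the sheaf of $S$.

The ring $S$ is Cohen--Macaulay of dimension three, so $H^j(\cU;S)=0$ for $j\ne0,2$. In the hypercohomology spectral sequence, the only possible differential changes the internal Maslov grading by one. It vanishes because $S$ lies in even Maslov gradings. The local generators thus come from a class in $R\Gamma(\cU;H)$ of grading zero.

The fiber of $H\to R\Gamma(\cU;H)$ is the local cohomology of $H$ at $\frm$. This is $H$ tensored with the top local cohomology module of the polynomial ring, shifted down by four. That module lies in $\delta\ge4$, so the fiber is supported in $\delta\ge n-1\ge 0$. The obstruction to lifting our class to $H$ has $\delta=-1$, and so vanishes. Any cycle $\theta$ representing the lift has $\delta=0$, and hence lies in $\frm^{n-1}H$.
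\end{proof}

\begin{prop}\label{prop:clasp}
Let $L_1$ and $L_2$ be components of a link $L$ in a rational homology sphere, and let $M\ge1$. One can change $L_1\cup L_2$ inside a ball to obtain a link $L'$ with the following properties.
\begin{enumerate}
\item The links $L$ and $L'$ have the same linking numbers, and become isotopic when either of the two components is deleted.
\item There is a grading preserving chain map $f\colon\CFL(L')\to\CFL(L)$ with image in $(W_1^M,Z_1^M,W_2^M,Z_2^M)\,\CFL(L)$.
\item The map $f$ becomes a quasi-isomorphism when any one of $W_1$, $Z_1$, $W_2$, $Z_2$ is inverted.
\end{enumerate}
\end{prop}

We call this modification a \emph{clasp of depth $M$}.

\begin{proof}
Choose a diagram $(\Sigma,\bal,\bbe)$ for $L$ in which the four basepoints lie in a disk. We may arrange that the disk meets $\bbe$ in a single closed curve $\beta$, which encircles $w_2$ and $z_2$. Let $Q$ be the link of Lemma~\ref{lem:theta} with $n>4M$. Choose another curve $\beta'$ in the disk, also encircling exactly $w_2$ and $z_2$, so that $(\beta',\beta)$ becomes a genus zero diagram for $Q$ when the disk is capped off. Let $\bbe'$ consist of $\beta'$ and small translates of the other curves of $\bbe$.

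The diagram $(\Sigma,\bal,\bbe')$ defines $L'$, which differs from $L$ by a rational tangle replacement. If any one of the four basepoints is forgotten, then $\bbe'$ and $\bbe$ are related by isotopies and handleslides avoiding the remaining basepoints. Since $Q$ has linking number zero, this gives (1).

The diagram $(\Sigma,\bbe',\bbe)$ represents the split union of $Q$ and an unlink in a connected sum of copies of $S^1\times S^2$. Let $\Theta$ be the cycle obtained by tensoring $\theta$ with the top degree generators of the other factors. After making the triple admissible, define $f$ to be the holomorphic triangle map $F_{\bal,\bbe',\bbe}(-\otimes\Theta)$. It is linear in all variables, so its image lies in $\frm^{4M}\CFL(L)$. This is contained in the submodule in (2).

When one of the four variables is inverted, $\Theta$ becomes the canonical top degree class of a handleslide equivalent pair. The map $f$ then becomes the usual change of diagram map, which proves (3). Finally, $f$ is homogeneous, and its localizations preserve the absolute Maslov gradings. Each Maslov grading survives in one of these localizations, and the Maslov gradings and linking numbers determine the Alexander gradings. So $f$ preserves all gradings.
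\end{proof}

\section{Rational homology spheres}\label{sec:rational}

\subsection{The complex of a graph}

Let $L_0\subseteq S^3$ be a link, and let $P$ be its ring of variables. Let $G$ be a finite simple graph in which each vertex $y$ is labeled by one of the variables $x_y$ of $P$. Let $\cP(G)$ be the poset of independent sets of $G$, including the empty set, with weights
\[
m(E)=\prod_{y\notin E}x_y.
\]

\begin{prop}\label{prop:graph}
There is a link $L\supseteq L_0$ in $S^3$, with one new component for each vertex of $G$, such that the following holds. For some Alexander gradings $\mathbf s$ of the new components, a grading shift of
\[
\CFL(L_0)\otimes_P\cC(\cP(G))
\]
is a retract of $\CFL(L)_{\mathbf s}$ in the derived category of $P$.
\end{prop}

\begin{proof}
For each vertex $y$, add a small meridian of the component of $L_0$ to which $x_y$ belongs. We also call this meridian $y$. Let $x_y'$ be the other variable of that component. For one of the two orientations of $y$, the complex of the Hopf link is
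\[
\cH_y=\langle h_0,h_1,k_0,k_1\rangle,\qquad
\d k_0=x_y'h_0+Z_yh_1,\qquad \d k_1=W_yh_0+x_yh_1.
\]
We use this orientation, and regard $\cH_y$ as a complex over $P[W_y,Z_y]$. The enlarged link has complex $D=\CFL(L_0)\otimes_P\bigotimes_y\cH_y$.

\emph{Step 1: Clasps.} For each edge of $G$, insert a clasp of depth $1$ between the two corresponding meridians. Let $D'$ be the complex of the resulting link, and let $f\colon D'\to D$ be the composite of the maps from Proposition~\ref{prop:clasp}. Put
\[
\frm_{y,M}=(W_y^M,Z_y^M),\qquad
I_M=\sum_{E\in\cP(G)}\ \prod_{y\notin E}\frm_{y,M}.
\]
The complements of the independent sets are the sets which meet every edge. Hence $f$ has image in $I_1D$. For the same reason, $f$ becomes a quasi-isomorphism when any monomial generator of $I_1$ is inverted.

It follows that $H=D^\vee\otimes\Cone(f)$ has $I_1$-torsion homology, so $H$ is its own local cohomology at $I_1$. The ideals $I_M$ are cofinal with the powers of $I_1$, and therefore $\varinjlim_M\Ext^*(I_M,H)=0$. Thus the composite $I_MD\to D\to\Cone(f)$ vanishes for some $M$. We obtain maps
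\begin{equation}\label{eq:sandwich}
I_MD\to D'\xrightarrow{f}I_1D
\end{equation}
whose composite becomes the inclusion once it is mapped on to $D$. The composite and the inclusion $I_MD\to I_1D$ thus differ by a map which factors through a shift of $D/I_1D$. This complex is also $I_1$-torsion. By the same vanishing, after increasing $M$, the composite in \eqref{eq:sandwich} is itself the inclusion.

\emph{Step 2: Local knots.} Tie the torus knot $T=T_{M+1,M+2}$ into each meridian, and call the resulting link $L$. The complex of $T$ is a staircase. Its cycle generators are $g_0,g_1,\dots,g_M$, with $\gr_w(g_i)=-i(i+1)$, and its first relation is
\[
\d r=W_yg_0+Z_y^Mg_1.
\]
Let $s_y$ be the $A_y$-grading of $h_1\otimes g_0$. Let $F_y$ be the part of $\cH_y\otimes\CFK(T)$ in this grading, and let $F_y(j)\subseteq F_y$ be its intersection with $\frm_{y,j}(\cH_y\otimes\CFK(T))$. These are complexes of free $P$-modules.

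We compare these complexes with the pair $x_yP\subseteq P$. Put $u=x_yx_y'$. There is a $P$-linear chain map $\epsilon\colon F_y\to P$ defined by
\[
Z_y\mapsto1,\quad W_y\mapsto u,\quad h_0\mapsto1,\quad h_1\mapsto x_y',\quad g_i\mapsto u^{i(i+1)/2},
\]
with the remaining generators sent to zero. It takes $b=h_1\otimes g_0$ to $x_y'$. Every other monomial basis element of $F_y$ with non-zero image involves either $W_y$ or some $g_i$ with $i\ge1$, and so maps into $uP$. Hence $\epsilon(F_y)\subseteq x_y'P$ and $\epsilon(F_y(1))\subseteq uP$.

In the other direction, put
\[
a=Z_y^M\,h_0\otimes g_1\in F_y(M),\qquad e=h_0\otimes r+k_1\otimes g_0\in F_y.
\]
Then $a$ and $b$ are cycles, $\d e=a+x_yb$, and $\epsilon(a)=u$. We have chain maps of pairs
\begin{equation}\label{eq:pairs}
\big(Pa\subseteq P\langle a,b,e\rangle\big)\to\big(F_y(M)\subseteq F_y\big)\to\big(F_y(1)\subseteq F_y\big)\xrightarrow{\epsilon}\big(uP\subseteq x_y'P\big).
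\end{equation}
The composite is a quasi-isomorphism on both entries. The last pair is a grading shift of $x_yP\subseteq P$.

\emph{Step 3: Assembly.} Given pairs of complexes $A_y\subseteq B_y$, define
\[
\cT(A,B)=\bigoplus_{E_0\subsetneq\dots\subsetneq E_j}\Big(\bigotimes_{y\notin E_0}A_y\otimes\bigotimes_{y\in E_0}B_y\Big).
\]
The sum is over chains in $\cP(G)$, and the summand of a chain is shifted up by $j$. The differential is the sum of the internal differential and the maps which delete one term of the chain. Deleting $E_0$ uses the inclusions $A_y\subseteq B_y$. This construction is functorial, and preserves quasi-isomorphisms of pairs of complexes of free modules. By definition, $\cT(x_yP,P)=\cC(\cP(G))$.

The complex $\cT(\frm_{y,j},\bF[W_y,Z_y])$, formed over $\bF$, is a resolution of the ideal $I_j$ in the variables of the meridians. To see this, fix a monomial $\mu$, and let $E_\mu$ be the set of $y$ with $\mu\notin\frm_{y,j}$. In degree $\mu$ we obtain the order complex of the independent sets containing $E_\mu$. This poset has a least element if $\mu\in I_j$, and is empty otherwise.

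Now tensor \eqref{eq:sandwich} with the complexes of the local knots, and take the part in gradings $\mathbf s=(s_y)$. By the previous paragraph, the result is
\[
\CFL(L_0)\otimes\cT(F_y(M),F_y)\to\CFL(L)_{\mathbf s}\to\CFL(L_0)\otimes\cT(F_y(1),F_y),
\]
and the composite is induced by inclusion. Compose on the two sides with the maps induced by the outer arrows of \eqref{eq:pairs}. The total composite is a quasi-isomorphism onto a shift of $\CFL(L_0)\otimes\cC(\cP(G))$.
\end{proof}

\subsection{Choosing the graph}

We now prove part (1) of Theorem~\ref{thm:main}, in a slightly more precise form.

\begin{prop}\label{prop:rational}
Every cellular knot-like complex is realized by some $(Y,K,\frs)$, where $Y$ is a surgery on a link in $S^3$ with positive definite linking matrix.
\end{prop}

\begin{proof}
We may take the complex to be $\cC(X,*)$. We shift the weights so that all exponents are non-negative, and give the basepoint weight $1$.

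\emph{Step 1: A simplicial model.} Put $I=[-1,1]$. After suspending $X$, we may assume there is a map $g\colon X\to\d I^k$ which is an isomorphism on reduced mod $2$ homology. Indeed, the reduced integral cohomology of $X$ is the sum of $\Z$ and a finite group of odd order. So an odd multiple of the generator of $\Z$ survives in the Atiyah--Hirzebruch spectral sequence for stable cohomotopy.

By simplicial approximation of the attaching maps, one cell at a time, we may assume that $X$ is a simplicial complex. Subdivide it barycentrically, at least once, until the image under $g$ of each simplex has diameter less than $1/4$. Then $X$ is a flag complex, and the weight of a simplex is the least common multiple of the weights of its vertices.

Let $X_i^\pm$ be the full subcomplex on the vertices with $\pm g_i\ge1/4$. Compose each coordinate of $g$ with a monotone surjection $I\to I$ which collapses $[-1/2,1/2]$ to $0$. Then:
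\begin{itemize}
\item $X_i^+$ and $X_i^-$ are disjoint;
\item if $\pm g_i(x)>0$, then $x\in X_i^\pm$. In particular, the $X_i^\pm$ cover $X$.
\end{itemize}

Let $\Delta$ be the cone on $X$, with cone point of weight $1$. It is again a flag complex. Each non-empty $\Delta_\mu$ is contractible, so $C=\cC(\Delta,X)$ is equivalent to a shift of $\cC(X,*)$. It suffices to realize $C$.

\emph{Step 2: The link and the graph.} Choose a large integer $n$, and then a much larger integer $n_0$. Let $L_0$ be the split union of two unknots $K$ and $J_0$ and of $k$ copies $J_1,\dots,J_k$ of the mirror of $T_{2,4n-1}$. The variables of $K$ are $W$ and $Z$. For each vertex $v$ of $\Delta$, put
\[
\widetilde m(v)=m(v)\prod_{i\,:\,v\notin X_i^+}Z_i^{2n}\prod_{i\,:\,v\notin X_i^-}W_i^{2n},
\]
and extend $\widetilde m$ to simplices by least common multiples.

The graph $G$ has two kinds of vertices.
\begin{itemize}
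\item For each vertex $v$ of $\Delta$, there is a \emph{block} of $n_0$ vertices, each labeled $Z_0$.
\item For each power $x^j$ of a variable, $j\ge1$, which divides some $\widetilde m(v)$, there is a \emph{cost vertex} $y_{x,j}$, labeled $x$.
\end{itemize}
If $v\ne v'$ are not adjacent in $\Delta$, join every vertex in the block of $v$ to every vertex in the block of $v'$. If $x^j$ divides $\widetilde m(v)$, join every vertex in the block of $v$ to $y_{x,j}$.

Let $\nu$ be the number of vertices of $\Delta$. Let $D$ be the part of $\CFL(L_0)\otimes\cC(\cP(G))$ in which $A_0=n_0(\nu-1)$ and $A_1=\dots=A_k=0$. By Proposition~\ref{prop:graph} and Lemma~\ref{lem:large}, a shift of $D$ is a retract of some $\CFK(Y,K,\frs)$ with $Y$ as required. We will show that $D\approx C$ up to shift. Then $D[U^{-1}]$ has homology of rank one, so both maps of the retraction are local, and the proposition follows.

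To compute $D$, we replace the complex of the unlink by the ring $S$ in \eqref{eq:S}. For a weighted complex, tensoring with $S$ and fixing these Alexander gradings has the following effect on weights:
\begin{equation}\label{eq:rule}
W_i^aZ_i^b\mapsto U^{\max(a,b)}\quad(i\ge1),\qquad
Z_0^b\mapsto U^{\max(0,\,b-n_0(\nu-1))}.
\end{equation}

\emph{Step 3: The component $J_0$.} An independent set which meets a block remains independent when the rest of the block is added. This is a closure operator on $\cP(G)$, and it preserves each filtration level. We may therefore restrict to the subposet $\cP'$ of sets which contain each block entirely or not at all.

Since $\Delta$ is flag, an element of $\cP'$ is a pair $(\sigma,E)$. Here $\sigma$ is a simplex of $\Delta$, possibly empty, and $E$ is a subset of
\[
E_\sigma=\{y_{x,j}: x^j\nmid\widetilde m(\sigma)\}.
\]
By \eqref{eq:rule}, the blocks contribute weight $1$ if $\sigma\ne\emptyset$, and weight $U^{n_0}$ if $\sigma=\emptyset$. Let $\cP''$ be the subposet on which $\sigma\neq\emptyset$, and let $D''$ be the corresponding subcomplex. Nothing else in the quotient depends on $n_0$. So the cone of $D''\to D$ is supported in an arbitrarily negative quadrant once $n_0$ is large.

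Fix a monomial $\mu$. The map $(\sigma,E)\mapsto\sigma$ sends $\cP''_\mu$ to the poset of simplices with $\widetilde m(\sigma)\mid\mu$. The preimage of the simplices containing a given $\sigma$ is contractible, by the comparisons
\[
(\sigma',E)\ \ge\ (\sigma,E)\ \le\ (\sigma,E_\sigma).
\]
By Quillen's Theorem A, we may replace $\cP''$ by $\Delta$ with the weights $\widetilde m$. Both $\cP'$ and $\Delta$ are contractible, so $D''\to D$ is local.

\emph{Step 4: The components $J_1,\dots,J_k$.} Divide all weights by $\prod_i(W_iZ_i)^{2n}$. The $i$-th factor of the weight of $\sigma$ is now $Z_i^{-2n}$ if $\sigma\subseteq X_i^+$, is $W_i^{-2n}$ if $\sigma\subseteq X_i^-$, and is $1$ otherwise. Thus only the Alexander gradings $0$ and $\pm2n$ of $\CFK(J_i)$ contribute to $D''$.

The complex $\CFK(J_i)$ is the derived dual of $(W_i,Z_i)^{2n-1}$. This ideal is contained in $(W_i^n,Z_i^n)$. The quotient has finite length and lies in gradings $0<|A_i|<2n$, and so does its derived dual. We may therefore replace $\CFK(J_i)$ by the derived dual of $(W_i^n,Z_i^n)$. Up to shift, the latter is $\cC(I,\d I)$, where the cells $\{0\}$, $[0,1]$ and $[-1,0]$ have weights $W_i^{-n}Z_i^{-n}$, $W_i^{-n}$ and $Z_i^{-n}$.

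Consequently $D''$ is a shift of $\cC(\Delta\times I^k,\Delta\times\d I^k)$. By \eqref{eq:rule}, after multiplying all weights by $U^{kn}$, the cell $\sigma\times e_1\times\dots\times e_k$ has weight $m(\sigma)U^{nj}$. Here $j$ is the number of indices $i$ for which none of the following holds:
\[
e_i=\{0\};\qquad e_i=[0,1]\text{ and }\sigma\subseteq X_i^+;\qquad e_i=[-1,0]\text{ and }\sigma\subseteq X_i^-.
\]
Let $B\subseteq D''$ be the subcomplex spanned by the cells with $j=0$. The quotient $D''/B$ is supported in an arbitrarily negative quadrant once $n$ is large.

If $\sigma\not\subseteq X$, then the only cell of $B$ over $\sigma$ is $\sigma\times\{0\}$. If $\sigma\subseteq X$, then $\sigma$ lies in some $X_i^\pm$, and the cells of $B$ over $\sigma$ form a tensor product with an acyclic factor. Projection to the cells of the first kind is thus a quasi-isomorphism $B\to\cC(\Delta,X)=C$.

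It remains to check that $B\to D''$ is local. After forgetting weights, both complexes have one dimensional homology, so it suffices to show that the induced map is non-zero. Attach a collar $X\times[0,1]$ to $\Delta$ along $X\times\{0\}$. Map the result to $\Delta\times I^k$ by $x\mapsto(x,0)$ on $\Delta$ and by $(x,t)\mapsto(x,tg(x))$ on the collar. The image lies in the union of the closed cells with $j=0$, and $X\times\{1\}$ lands in $\Delta\times\d I^k$. The projection of this map to $(I^k,\d I^k)$ is an isomorphism on mod $2$ homology, by the choice of $g$. So $B\to D''$ is local.

We have found a local map $C\simeq B\to D$ whose cone is supported in an arbitrarily negative quadrant. Lemma~\ref{lem:extend} gives $D\approx C$.
\end{proof}

\section{Integer homology spheres}\label{sec:integral}

\subsection{Negative definite cobordisms}

We first show that the terms $\bA$ in the surgery formula can be pushed into very negative gradings.

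\begin{prop}\label{prop:deep}
Let $V\colon Y\to Y'$ be a negative definite cobordism of rational homology spheres, formed by attaching 2-handles along $J_1,\dots,J_r\subseteq Y\setminus K$. Let $N>0$.
\begin{enumerate}
\item One can tie local knots into the $J_i$, keeping their framings, so that for the new cobordism there is a map $\bigoplus_\frt B_\frt\to\CFK(Y',K)$ whose cone is supported in $\gr_w,\gr_z\le -N$.
\item One can instead insert clasps between $K$ and the $J_i$, which leaves $V$ unchanged, so that there are maps
\[
\textstyle\bigoplus_\frt B_\frt\to\CFK(Y',K)\to\widehat D
\]
as follows. The second is a quasi-isomorphism after inverting $W$ or $Z$. The cone of the composite is supported in $\gr_w+\gr_z\le -N$.
\end{enumerate}
In both cases, each $B_\frt$ maps to the summand $\CFK(Y',K,\frt|_{Y'})$ by a local map.
\end{prop}

\begin{proof}
Suppose first that $r=1$, and use the notation of Theorem~\ref{thm:cone} for the original link. Since $V$ is negative definite, $\deg$ is bounded above. Consider the product of a generator of $\bA$ with $W^aZ^bW_J^iZ_J^j$. Computing its grading in the cone once through $v$ and once through $h$, we find
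\begin{equation}\label{eq:estimate}
\gr_w\le c-2a-2\max(i,j),\qquad \gr_z\le c-2b-2\max(i,j),
\end{equation}
where $c$ depends only on the original framed link.

For (1), tie $T_{2,2n+1}$ into $J$. This replaces $\bA$ by $(W_J,Z_J)^n\bA$, up to graded quasi-isomorphism, and does not change $\bB$. By \eqref{eq:estimate}, the cone of the inclusion of $\bB$ is supported in $\gr_w,\gr_z\le c-n$.

For (2), insert a clasp of depth $M$, and let $\bA'$ be the complex of the new link. Put $\fra=(W^M,Z^M,W_J^M,Z_J^M)$. Proposition~\ref{prop:clasp} gives a map $f\colon\bA'\to\fra\bA$ which is a quasi-isomorphism after inverting any one variable. The maps $v$ and $h$ of the new link factor through the localizations at $Z_J$ and $W_J$, so they factor through $f$. Let $\widehat D=\Cone(\fra\bA\to\bB)$. The map $f$ induces a map $\CFK(Y',K)\to\widehat D$ which is the identity on $\bB$, and is a quasi-isomorphism after inverting $W$ or $Z$. By \eqref{eq:estimate}, $\fra\bA$ is supported in $\gr_w+\gr_z\le2c-2M$.

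For general $r$, attach the handles one at a time. The intermediate manifolds are rational homology spheres, so $\Spin^c$ structures glue uniquely and $\deg$ is additive. At each stage, $\bB$ is a sum of shifts of summands of the previous complex. These shifts have an upper bound depending only on the linking matrix, so we may allow for them in advance. In case (1), we compose the maps from the successive stages. In case (2), we also take the homotopy pushout along the sum of the shifts of the previous map to $\widehat D$.
\end{proof}

\subsection{Lattices}

All lattices are positive definite and integral. We write $\Lambda^*$ for the dual of $\Lambda$, and $\Char(\Lambda)\subseteq\Lambda^*$ for the set of characteristic covectors. The next lemma is an application of Kneser's neighbor construction \cite{Kne}.

\begin{lem}\label{lem:lattice}
Let $\Lambda$ be a lattice, let $\Pi\subseteq\Lambda\otimes\Q$ be a subspace, and let $b>0$. There are an even unimodular lattice $\Xi$ and a lattice $\Lambda'\subseteq(\Lambda\oplus\Xi)\otimes\Q$ such that:
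\begin{enumerate}
\item $\Lambda'$ agrees with $\Lambda\oplus\Xi$ at all primes except one odd prime, at which both are unimodular.
\item $\Lambda'^*\cap\Pi=\Lambda^*\cap\Pi$.
\item Every vector of $\Lambda'^*$ outside $\Pi$ has square greater than $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O=\Lambda\cap\Pi^\perp$. Choose a prime $p\nmid2\det(\Lambda)\det(O)$ so large that all non-zero vectors of $pO^*$ have square greater than $b$. There are even unimodular lattices of arbitrarily large rank and minimum \cite{MH}. Choose $\Xi$ with rank greater than that of $O$, and minimum greater than $p^2b$.

Unimodular forms over $\Z_p$ are classified by rank and discriminant. Hence there is an embedding $\phi\colon O_p\to\Xi_p$ which negates the form. The submodules $G_\pm=\{(x,\pm\phi x)\}$ are isotropic and perfectly paired. So
\[
(\Lambda\oplus\Xi)_p=(G_+\oplus G_-)\perp G_0,
\]
where $G_0$ is the sum of the orthogonal complements of $O_p$ in $\Lambda_p$ and of $\phi(O_p)$ in $\Xi_p$. Define $\Lambda'$ by
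\[
\Lambda'_p=(p^{-1}G_+\oplus pG_-)\perp G_0,
\]
with no change at the other primes. Properties (1) and (2) follow from the definition.

Let $(x,e)\in\Lambda'^*$. Then $e\in p^{-1}\Xi$, so the square is greater than $b$ if $e\ne0$. Suppose $e=0$, and write the component of $(x,0)$ orthogonal to $G_0$ as $p^{-1}(u,\phi u)+p(u',-\phi u')$. Then $u=p^2u'$, and this component equals $(2pu',0)$. The projection of $x$ to $\Pi^\perp$ therefore lies in $pO^*$. It is either zero or has square greater than $b$.
\end{proof}

\begin{prop}\label{prop:select}
Let $K$ be a knot in a rational homology sphere $Y$, let $\frs\in\Spin^c(Y)$, and let $c>0$. There is a negative definite 2-handle cobordism $V$ from $Y$ to an integer homology sphere, and a $\frt_0\in\Spin^c(V)$ extending $\frs$, such that the function
\[
F(\frt)=d(Y,\frt|_Y)+\deg(\frt)\in2\Z
\]
has the following properties.
\begin{enumerate}
\item $F$ takes a common value $F_0$ at $\frt_0$, at $\frt_0+\kappa$, and at their conjugates.
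\item $F\le F_0-c$ at all other $\Spin^c$ structures.
\end{enumerate}
Moreover, $c_1(\frt_0)$ and $c_1(\frt_0+\kappa)$ are linearly independent. These properties persist when local knots are tied into the attaching circles.
\end{prop}

\begin{proof}
\emph{Step 1: From lattices to cobordisms.} Suppose $\Lambda$ is a lattice with an isomorphism $\Lambda^*/\Lambda\cong H_1(Y)$ taking $-x\cdot y$ to the linking form. Choose a basis $e_i$ of $\Lambda^*$, and knots $J_i$ in the corresponding homology classes. Crossing changes and changes of framing alter linking numbers by arbitrary integers. We may therefore arrange that the rational linking matrix is $(-e_i\cdot e_j)$.

The resulting cobordism $V$ has $H_1(V)=0$ and intersection lattice $-\Lambda$. Its other end has first homology of order $|H_1(Y)|\det(\Lambda^*)=1$. By changing the linking numbers of $K$ with the $J_i$, we can make $\kappa$ any element of $H^2(V)=\Lambda^*$ with the correct restriction to $Y$.

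The first Chern class identifies $\Spin^c(V)$ with $\Char(\Lambda)$. Restriction is an equivariant map $\rho\colon\Char(\Lambda)\to\Spin^c(Y)$, and
\begin{equation}\label{eq:F}
F(\xi)=d(Y,\rho(\xi))+\tfrac14(\rank\Lambda-\xi^2).
\end{equation}
This number is congruent modulo $2$ to the correction term of the other end \cite{OSAbs}, so it is even.

Evenness of \eqref{eq:F} determines $\rho$ among equivariant maps. Indeed, two such maps differ by a translation $\xi\mapsto\xi+2a$ with $a\in\Lambda^*$. If both make $F$ even, then $a^2+\xi\cdot a\in2\Z$ for all characteristic $\xi$. Replacing $\xi$ by $\xi+2x$ gives $x\cdot a\in\Z$ for all $x\in\Lambda^*$, so $a\in\Lambda$. Thus $F$ is determined by the lattice data. In particular, it is unaffected by local knots.

\emph{Step 2: A plane with four short vectors.} Every linking form is presented by a definite lattice of either sign \cite{Wall,Nik}, so there is a lattice $\Lambda$ as in Step 1. Choose $\xi,\xi'\in\Char(\Lambda)$ which restrict to $\frs$ and $\frs'$.

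We add summands $\Z$ to $\Lambda$, recording for each the pair of new coordinates of $\xi$ and $\xi'$. A summand with coordinates $(3,1)$ or $(1,3)$ changes $F(\xi)-F(\xi')$ by $\mp2$. So we can arrange that $F(\xi)=F(\xi')$. Next add $t$ summands with coordinates $(1,1)$ and $t$ summands with coordinates $(1,-1)$.

Let $\Pi$ be the plane spanned by $\xi$ and $\xi'$. If $\alpha\xi+\beta\xi'$ is characteristic, then $\alpha\pm\beta$ are odd integers. Apart from $\pm\xi$ and $\pm\xi'$, such a vector has $\alpha^2+\beta^2\ge5$, and so has square at least $10t$. The squares of $\xi$ and $\xi'$ are $2t+O(1)$.

\emph{Step 3: Removing the other short vectors.} Apply Lemma~\ref{lem:lattice} with $b=10t$. By parts (1) and (2) of that lemma, $\Lambda'$ has the same discriminant form as $\Lambda$, and the same characteristic covectors in $\Pi$. The function $x\mapsto x^2+\xi\cdot x\in\Q/2\Z$ on the discriminant group is also unchanged, since it can be computed one prime at a time. The rank has changed by a multiple of $8$. Hence the equivariant map taking $\xi$ to $\frs$ still makes \eqref{eq:F} even. By Step 1, it is the restriction map for $\Lambda'$.

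Let $V$ be the cobordism for $\Lambda'$ with $\kappa=(\xi'-\xi)/2$, and let $\frt_0$ correspond to $\xi$. Property (1) follows from $F(\xi)=F(\xi')$ and conjugation invariance. Every other characteristic covector has square at least $10t$. Since $d(Y,-)$ is bounded, property (2) holds for large $t$.
\end{proof}

\subsection{Proofs of the realization theorems}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $(Y,K,\frs)$ realize $C$. Choose $c$ so that Lemma~\ref{lem:shift} holds for $C$ and the normalization of each $\Spin^c$ summand of $\CFK(Y,K)$. Let $V$ be the cobordism of Proposition~\ref{prop:select}. Shift all gradings by $(-F_0,-F_0)$. Then $B_\frt$ is a normalized summand of $\CFK(Y,K)$, shifted by the pair of non-positive even integers
\[
\big(F(\frt)-F_0,\ F(\frt+\kappa)-F_0\big).
\]

By the linear independence in Proposition~\ref{prop:select}, both integers vanish only when $\frt$ is $\frt_0$ or the conjugate of $\frt_0+\kappa$. In the first case, $B_\frt\approx C$. In the second, $B_\frt\approx\overline C\approx C$ by \eqref{eq:conj}. For every other $\frt$, one of the integers is at most $-c$, and $B_\frt\le C$ by Lemma~\ref{lem:shift}.

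Apply part (1) of Proposition~\ref{prop:deep} with $N$ sufficiently large. The new end $Y'$ is an integer homology sphere, and $C\le B_{\frt_0}\le\CFK(Y',K)$. Part (1) of Lemma~\ref{lem:extend} gives $\CFK(Y',K)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:rational}. In part (2), symmetry is necessary by \eqref{eq:conj}, and sufficient by Theorem~\ref{thm:integral}. Finally, $Y'\#{-Y'}$ bounds an integer homology ball. Passing to this manifold tensors $\CFK(Y',K)$ with the complex of the unknot in $-Y'$, which is locally equivalent to a shift of $R$.
\end{proof}

\section{Knots in \texorpdfstring{$S^3$}{the 3-sphere}}\label{sec:S3}

\begin{proof}[Proof of Theorem~\ref{thm:S3}]
Let $(Y_0,K,\frs)$ realize $C$, as in Proposition~\ref{prop:rational}. Reversing the trace of the surgery gives a negative definite 2-handle cobordism from $Y_0$ to $S^3$.

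Apply the proof of Theorem~\ref{thm:integral} to $(-Y_0,K,\frs)$, which realizes $C^\vee$. Reversing the orientation of the resulting homology sphere gives a pair $(Y,K)$ which realizes $C$. The cobordism used in that proof, turned around, is a negative definite cobordism from $Y$ to $Y_0$. We thus have a negative definite 2-handle cobordism $V$ from $Y$ to $S^3$. Isotope its attaching circles across $K$ until their linking numbers with $K$ vanish, so that $\kappa=0$.

Let $D_0\approx C$ be the normalization of $\CFK(Y,K)$. Then
\[
B_\frt=D_0[-2k_\frt,-2k_\frt],\qquad -2k_\frt=d(Y)+\deg(\frt).
\]
Put $k=\min_\frt k_\frt$. The manifold $S^3_{+1}(T_{2,3})$ is an L-space with $d=-2$, and has a negative definite cobordism to $S^3$ with one 2-handle. Summing $Y$ with this manifold leaves $D_0$ unchanged and increases $k$ by one. So $k$ may be any sufficiently large integer. For large $k$, all the $B_\frt$ are rigid, and so is $U^kC$.

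Given $N$, apply part (2) of Proposition~\ref{prop:deep} with a sufficiently negative half-plane. This gives a knot $K\subseteq S^3$ and a local map from $\CFK(S^3,K)$ to an $S^3$-like complex $\widehat D$. The complex $M_{k,N}C$ is $S^3$-like, and is quasi-isomorphic to a knot-like complex. For each $\frt$, we have $B_\frt\approx U^{k_\frt}C\le M_{k,N}C$. Part (2) of Lemma~\ref{lem:extend} therefore gives
\[
\CFK(S^3,K)\le\widehat D\le M_{k,N}C.
\]

For the other inequality, take $\frt$ with $k_\frt=k$ to see that $U^kC\le\CFK(S^3,K)$. The cone of the local inclusion $U^kC\to M_{k,N'}C$ is supported in $\gr_w+\gr_z\le c-2N'$, where $c$ depends only on $C$. For large $N'$, part (2) of Lemma~\ref{lem:extend} applies with target $\CFK(S^3,K)$, and gives $M_{k,N'}C\le\CFK(S^3,K)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Complexes with three terms}

Cellular complexes are closed under tensor product, which corresponds to the smash product of spaces. There is also a simple algebraic test for cellularity.

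\begin{prop}\label{prop:three}
Let $C=(C_2\to C_1\to C_0)$ be a knot-like complex in which both gradings of $C_q$ are congruent to $q$ modulo $2$. Suppose that $C$ is the reduction of a bigraded free complex of the same form over $\Z[W,Z]$. Then $C$ is cellular.
\end{prop}

\begin{proof}
The bigrading of a generator determines its weight. Begin with a wedge of 3-spheres, one for each generator of $C_0$. For each generator of $C_1$, attach a 4-cell according to its integral differential.

The differential of a generator of $C_2$ of weight $\mu$ is a class in $H_4(X_\mu;\Z)$, where $X$ is the space built so far. Since $X_\mu$ is 2-connected, the Hurewicz map $\pi_4(X_\mu)\to H_4(X_\mu;\Z)$ is onto. Attach a 5-cell along a preimage. The resulting complex $\cC(X,*)$ is $C[3,3]$.
\end{proof}

The lifting hypothesis is automatic when $C_2=0$. So Theorem~\ref{thm:main} settles the realization problem in homology spheres for all knot-like complexes with two terms.

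\subsection{Binary codes}

Let $E$ be a subspace of the space $E_{\mathrm{ev}}\subseteq\bF^{n+1}$ of vectors whose coordinates sum to zero. Define a two-term complex $C_E$ as follows. In degree $0$, it has generators $e_0,\dots,e_n$, where $e_i$ has weight $W^iZ^{n-i}$. In degree $1$, it has a generator of weight $U^n$ for each vector in a basis of $E$, and a generator of weight $U^{n+1}$ for each vector in a basis of a complement of $E$ in $E_{\mathrm{ev}}$. The differential of each is the corresponding combination of the $e_i$.

For grading reasons, a local map $C_E\to C_{E'}$ fixes each $e_i$. Hence $C_E\le C_{E'}$ if and only if $E\subseteq E'$, and the local class remembers $E$. The complex is symmetric exactly when $E$ is preserved by reversing the order of the coordinates. By Theorem~\ref{thm:main}, every such code is recorded by the homology concordance class of a knot in an integer homology sphere.

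\end{document}
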